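# Multivariable connected sums and the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fundamental identity of Kawamura, Maesaka and Seki for multivariable connected sums. The Leibniz rule for the Duhamel product of power series turns the identity into one telescoping series. The same rule shortens the evaluation of connected sums as multiple polylogarithms and the proof of Ohno's relation for multiple polylogarithms. It also lets us remove the transportability hypothesis from the evaluation theorem.

## 1. Introduction

### 1.1. Statements

Let $\mathbb D$ be the closed unit disc. A *pair* $K=(\mathbf z,\mathbf k)$ consists of variables $\mathbf z\in\mathbb D^r$ and an index $\mathbf k\in\mathbb Z_{>0}^r$, where $r\ge0$. Its weight is $k_1+\dots+k_r$. With $0^0=1$, put

$$
\alpha_K(m)=\sum_{0=m_0<m_1<\dots<m_r=m}\ \prod_{i=1}^r\frac{z_i^{m_i-m_{i-1}}}{m_i^{k_i}},\qquad
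\beta_K(m)=m\sum_{0=m_0<m_1\le\dots\le m_r=m}\ \prod_{i=1}^r\frac{z_i^{m_i-m_{i-1}}}{m_i^{k_i}}.
$$

For the empty pair, $\alpha_\varnothing(m)=\delta_{m,0}$ and $\beta_\varnothing=0$. The *multiple polylogarithm* (MPL) is $\operatorname{Li}_{\mathbf k}(\mathbf z)=\sum_m\alpha_K(m)$. The *multivariable connected sum* of [KMS] is

$$
Z_n(K_1;\dots;K_n\mid K_{n+1})=\sum_{m_1,\dots,m_n\ge0}\frac{m_1!\cdots m_n!}{(m_1+\dots+m_n)!}\,\beta_{K_{n+1}}(m_1+\dots+m_n)\prod_{i=1}^n\alpha_{K_i}(m_i).
$$

The ratio of factorials is called the *connector*. Arrows are defined as follows.

- For $v\in\mathbb D\setminus\{0\}$, put $K_{\to v}=((\mathbf z,v),(\mathbf k,1))$.
- $K_{\to0}$ is obtained by raising $k_r$ by one, and $\varnothing_{\to0}=\varnothing$.
- $K_{\to\infty}=-K_{\to0}$, where the sign is taken outside $Z_n$.

The central theorem of [KMS] is the following.

**Theorem 1** (fundamental identity, [KMS, Theorem 1.2]). *Let $n\ge2$ and let $K_1,\dots,K_{n+1}$ be pairs. Let $v_1,\dots,v_n\in(\mathbb D\setminus\{0\})\cup\{\infty\}$ and $v_{n+1}\in\mathbb D$ satisfy $1/v_1+\dots+1/v_n=v_{n+1}$. Whenever $i\le n$ and $K_i=\varnothing$, assume that*

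1. *$v_i\ne\infty$;*
2. *if $n=2$, then $|v_{3-i}|\ne1$ or $|v_3|<1$.*

*Put $K_j'=(K_j)_{\to v_j}$. Then*

$$
\sum_{i=1}^nZ_n(K_1';\dots;K_i;\dots;K_n'\mid K_{n+1}')+Z_n(K_1';\dots;K_n'\mid K_{n+1})=0,
$$

*where only the $i$th pair is unprimed in the $i$th summand.*

That paper lists three further main theorems, and we treat all of them. As there, "explicit" means given by a terminating procedure.

**Theorem 2** ([KMS, Theorem 1.1]). *Let $n\ge2$. Let $K_1,\dots,K_{n+1}$ be nonempty pairs of total weight $k$, with all variables equal to $1$. Then $Z_n(K_1;\dots;K_n\mid K_{n+1})$ is an explicit $\mathbb Z$-linear combination of values $\operatorname{Li}_{\mathbf k}(1,z_2,\dots,z_r)$, where $\mathbf k$ has weight $k-1$, $k_r\ge2$, and $z_2,\dots,z_r\in\{1,\frac12,\dots,\frac1n\}$.*

**Theorem 3.** *Let $n\ge2$ and let $K_1,\dots,K_{n+1}$ be any nonempty pairs of total weight $k$. Then $Z_n(K_1;\dots;K_n\mid K_{n+1})$ is an explicit $\mathbb Z$-linear combination of absolutely convergent MPLs of weight $k-1$. Their arguments lie in the field generated over $\mathbb Q(\sqrt{-1})$ by the variables.*

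Theorem 1.3 of [KMS] gives an evaluation when the variables are "transportable". Their Theorem 1.4 gives a family of relations among MPLs, including an extension of Ohno's relation [O]. We recover their algorithm and this family in §4. Their Ohno relation is Theorem 4, stated and proved in §5.

### 1.2. Earlier proofs

Seki and Yamamoto [SY] introduced the case where $n=2$, all variables are $1$, and the last index is $(1)$. Seki [Se] recently rewrote that case as an iterated integral, in which the transport relations become a change of variable. Hirose and Sato [HS] gave a new integral proof of Ohno's relation for multiple zeta values. For Theorems 1, 2 and 4 in full generality, the only earlier proofs I know are those of [KMS], which run as follows.

- Theorem 1 is split according to the number $d$ of finite values among $v_1,\dots,v_n$. The case $d=0$ is treated separately. For $d\ge1$, truncated $d$-fold sums are rearranged over regions defined by three order relations. An inductive estimate for sums of connectors then controls the boundary term.
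- Theorem 2 is proved by transport through $Z_n,Z_{n-1},\dots,Z_1$, which introduces negative variables. The harmonic product is then applied, and the duality theorem for MPLs removes the negative variables.
- Theorem 4 uses an auxiliary family of connected sums, a boundary formula for that family, and four automorphisms or anti-automorphisms of a noncommutative power series ring.

### 1.3. What is new

Our proof of Theorem 1 is entirely contained in §2. After the Leibniz rule, it is one displayed computation with one summation index. All arrows are treated at once, and the boundary term needs no estimate beyond convergence of connected sums.

Our proof of Theorem 2 uses Theorem 1 only for $n=2$ and $v_3=1$. It needs neither negative variables nor the duality theorem. Theorem 4 follows by repeating the argument of §2 with shifted factorials. Theorem 3 strengthens the result of [KMS], and it is the only place where we use facts about iterated path integrals.

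Several ingredients are known. Transport by telescoping is the method of [SY] and [KMS], and the connector in §5 is from [SY]. The Duhamel product is classical [W]. Rule (P) below is a form of the shuffle property of Écalle's hyperlogarithmic resurgence monomials (see [Sa]), and rule (H) is a form of the harmonic product. The proof of Theorem 3 uses path subdivision, as in the Hölder convolution of [BBBL], and shuffle regularization (see [P]). No result of [KMS] is used.

## 2. The fundamental identity

### 2.1. Notation

Write $f[m]$ for the coefficient of $x^m$ in a power series $f$. If $u\ne0$ or $f(0)=0$, let $I_uf$ be the unique series $F$ with

$$
(u-x)F'=f,\qquad F(0)=0.
$$

For $m\ge1$ we have

$$
(I_uf)[m]=\frac1m\sum_{j<m}u^{j-m}f[j]\quad(u\ne0),\qquad (I_0f)[m]=-\frac{f[m]}m. \tag{1}
$$

A *word* $W$ is a finite sequence of complex numbers, and $|W|$ is its length. Juxtaposition denotes concatenation. Put $F_\varnothing=1$ and $F_{Wu}=I_uF_W$. Words used as subscripts of $F$ never begin with $0$.

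For arbitrary words $L$ and $N\ge0$, define

$$
g_\varnothing(N)=0,\qquad g_t(N)=t^N,\qquad g_{Lt}(N)=\sum_{q=1}^Nt^{N-q}\frac{g_L(q)}q\quad(L\ne\varnothing). \tag{2}
$$

In all cases, including $t=0$ and $L=\varnothing$,

$$
g_L(N)=N\bigl(g_{Lt}(N)-t\,g_{Lt}(N-1)\bigr)\qquad(N\ge1). \tag{3}
$$

The *Duhamel product* is the commutative, associative product of power series given by

$$
x^a*x^b=\frac{a!\,b!}{(a+b)!}\,x^{a+b}.
$$

Put

$$
f^L=\sum_{N\ge0}g_L(N)f[N]x^N,\qquad Z(W_1,\dots,W_n\mid L)=(F_{W_1}*\dots*F_{W_n})^L(1).
$$

Empty words $W_i$ can be deleted from $Z$. At least one $W_i$ will always be nonempty.

These are the connected sums of §1. If a variable in one of $K_1,\dots,K_n$ is zero, all sums under discussion vanish, so we exclude that case. Encode each of these pairs by a word $W$, and $K_{n+1}$ by a word $L$, as follows:

$$
W=z_1^{-1}\,0^{k_1-1}\cdots z_r^{-1}\,0^{k_r-1},\qquad L=z_1\,0^{k_1-1}\cdots z_r\,0^{k_r-1}.
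$$

Here $0^j$ denotes $j$ zeros. The letters of $L$ lie in $\mathbb D$, and those of $W$ lie in

$$
\mathbb A=\{0\}\cup\{u\in\mathbb C:|u|\ge1\}.
$$

Let $\nu(W)$ be the number of zeros in $W$. By (1) and (2), $F_W[m]=(-1)^{\nu(W)}\alpha_K(m)$, and $g_L(N)=\beta_{K_{n+1}}(N)$ for $N\ge1$. Hence $Z=(-1)^{\sum\nu(W_i)}Z_n$.

The arrow $v_i$, with its sign, appends the letter $u_i=1/v_i$ to $W_i$. The last arrow appends $t=v_{n+1}$ to $L$. Theorem 1 therefore says that, for $u_1+\dots+u_n=t$,

$$
\sum_{i=1}^nZ(W_1u_1,\dots,W_i,\dots,W_nu_n\mid Lt)+Z(W_1u_1,\dots,W_nu_n\mid L)=0. \tag{4}
$$

Assumption 1 says that no $W_iu_i$ begins with $0$. Assumption 2 ensures that the next lemma applies to every term of (4), once empty words are deleted.

### 2.2. Convergence

**Lemma 1.** *Let $W_1,\dots,W_n$ be nonempty words over $\mathbb A$, and let $L$ be a nonempty word over $\mathbb D$. If $n=1$, assume that the last letters of $W_1$ and $L$ are not both of modulus $1$. Then the multiple series $Z(W_1,\dots,W_n\mid L)$ converges absolutely.*

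*Proof.* Replace all letters by their moduli. Bounding the inner sums by harmonic sums gives $F_{W_i}[m]=O(m^{-2/3})$ and $g_L(N)=O(N^{1/3})$.

Let $n\ge2$. We have $\binom{a+b}a\ge ab$, as one sees by exchanging one element of a fixed $a$-subset with one of its complement. So the connector is at most $1/(m_1\cdots m_n)$. Since $\sum m_i\le n\prod m_i$, the summand is $O((m_1\cdots m_n)^{-4/3})$.

Let $n=1$. A last letter of modulus different from $1$ improves the corresponding bound by a factor $1/N$. This is clear for the letter $0$. Otherwise the sum in (1) or (2) is a convolution with a decaying geometric sequence, which preserves power bounds. The summand is therefore $O(N^{-4/3})$. ∎

### 2.3. Proof of Theorem 1

On monomials one checks that

$$
(F*G)'=F'*G\quad\text{if }F(0)=0,\qquad x(F*G)'=(xF')*G+F*(xG').
$$

So if $F_1,\dots,F_n$ vanish at $0$ and $P=F_1*\dots*F_n$, we have the Leibniz rule

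$$
\sum_{i=1}^nF_1*\dots*\bigl((u_i-x)F_i'\bigr)*\dots*F_n=(u_1+\dots+u_n-x)P'. \tag{5}
$$

Take $F_i=F_{W_iu_i}$, so that $(u_i-x)F_i'=F_{W_i}$. Write $p_N=P[N]$ and $G_N=g_{Lt}(N)$. By (5), the left side of (4) is the sum of the coefficients of $((t-x)P')^{Lt}+P^L$. By (3), the $N$th coefficient is

$$
\bigl(t(N+1)p_{N+1}-Np_N\bigr)G_N+Np_N(G_N-tG_{N-1})=R_{N+1}-R_N,
$$

where $R_N=tNp_NG_{N-1}$ and $R_0=0$. Thus the left side of (4) equals $\lim R_N$. On the other hand,

$$
\sum_{N\ge1}\frac{R_N}N=\sum_{N\ge1}p_N\Bigl(g_{Lt}(N)-\frac{g_L(N)}N\Bigr)
$$

converges absolutely by Lemma 1. Since the harmonic series diverges, $\lim R_N=0$. ∎

## 3. Evaluation without variables

**Lemma 2.** *The following identities of power series hold:*

$$
F_{Vu}*F_{Wv}=I_{u+v}\bigl(F_V*F_{Wv}+F_{Vu}*F_W\bigr), \tag{P}
$$

$$
F_{Wu}^{Lt}=I_{u/t}\bigl(F_W^{Lt}+F_{Wu}^L\bigr)-I_0\bigl(F_{Wu}^L\bigr). \tag{H}
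$$

*In (H), the term containing $I_{u/t}$ is omitted if $t=0$.*

*Proof.* Rule (P) is (5) for two factors. For (H), put $F=F_{Wu}$. Comparing coefficients and using (3) gives

$$
F_W^{Lt}+F^L=(u-tx)(F')^{Lt},\qquad (F^{Lt})'=t(F')^{Lt}+\frac{F^L}x.
$$

Eliminate $(F')^{Lt}$ and integrate. ∎

These recursions terminate. Their initial values are $1*f=f$, $f^\varnothing=0$, and $F_\varnothing^L=g_L(0)$, which is $1$ if $|L|=1$ and $0$ otherwise. For nonempty words they give the following.

**(a)** $F_V*F_W$ is a sum of series $F_U$ with $|U|=|V|+|W|$. Each $U$ begins with the first letter of $V$ or of $W$. Each of its letters is a letter of $V$, a letter of $W$, or a sum of one of each.

**(b)** $F_W^L$ is a $\mathbb Z$-linear combination of series $F_U$ with $|U|=|W|+|L|-1$. Each nonzero letter of $U$ is a letter of $W$ divided by a nonzero letter of $L$. The first letter of $U$ is the quotient of the first letters. Its last letter, if nonzero, is the quotient of the last letters. In particular, if $W$ or $L$ ends in $0$, so does $U$.

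**Proof of Theorem 2.** Call a word a *$j$-word* if it begins with $1$ and its letters lie in $\{0,1,\dots,j\}$. Let $\mathcal M$ be the $\mathbb Z$-span of the numbers $F_U(1)$, where $U$ is an $n$-word of length $k-1$ ending in $0$. Up to sign, these are the MPLs in the theorem.

The given words $W_1,\dots,W_n,L$ are $1$-words. By (a), $F_{W_1}*\dots*F_{W_{n-1}}$ is a sum of series $F_V$ with $V$ an $(n-1)$-word. It therefore suffices to show that $Z(V,W\mid L)\in\mathcal M$ whenever $V$ is an $(n-1)$-word, $W$ and $L$ are $1$-words, and the total length is $k$. We use induction on $|W|+|L|$.

If $L$ ends in $0$, apply (a) and then (b). Otherwise write $L=L'1$ and $W=W'u$, and put $\bar u=1-u\in\{0,1\}$. Identity (4) gives

$$
Z(V,W\mid L)=-Z(V\bar u,W'\mid L)-Z(V\bar u,W\mid L'). \tag{6}
$$

Its assumptions hold because $W'=\varnothing$ forces $u=1$ and $\bar u=0$.

If $W'=\varnothing$, the first term on the right is $-F_{V0}^L(1)$, which lies in $\mathcal M$ by (b). If $L'=\varnothing$, the second term is zero. In every other case the term lies in $\mathcal M$ by induction. ∎

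**Example.** By (5), the $n$th Duhamel power of $-\log(1-x)$ is $n!\,F_{(1,2,\dots,n)}$. One application of (6) gives

$$
\sum_{m_1,\dots,m_{n+1}\ge1}\frac{(m_1-1)!\cdots(m_{n+1}-1)!}{(m_1+\dots+m_{n+1})!}=n!\operatorname{Li}_{1,\dots,1,2}\Bigl(1,\frac12,\dots,\frac1n\Bigr).
$$

This is the formula attributed to Amtagpa in [KMS].

## 4. Evaluation with variables

Let $n\ge2$. Let $W_1,\dots,W_n$ be nonempty words over $\mathbb A$, and let $L$ be a nonempty word over $\mathbb D$.

### 4.1. The transport algorithm

We first justify the algorithm of [KMS, Theorem 5.2]. After renumbering the $W_i$, suppose that every letter $t$ of $L$ satisfies two conditions.

- **(T1)** $t-\sum_{i\in J}u_i\in\mathbb A$ whenever $\varnothing\ne J\subset\{1,\dots,n-1\}$ and each $u_i$ is a letter of $W_i$.
- **(T2)** If $|t|=1$, then $|t-u|\ne1$ for the first letter $u$ of each of $W_1,\dots,W_{n-1}$.

Now let $u_i$ and $t$ be the last letters of $W_i$ and $L$, and put $u=t-\sum_{i<n}u_i\in\mathbb A$. Write $W^-$ for $W$ without its last letter. By (4),

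$$
\begin{aligned}
Z(W_1,\dots,W_n\mid L)={}&-\sum_{i<n}Z(W_1,\dots,W_i^-,\dots,W_{n-1},W_nu\mid L)\\
&-Z(W_1,\dots,W_{n-1},W_nu\mid L^-).
\end{aligned}\tag{7}
$$

Delete empty $W_i$, discard terms with empty $L$, and repeat. The two conditions are inherited, and $\sum_{i<n}|W_i|+|L|$ decreases.

A term with a single word before the bar arises only when $n=2$ and $|W_1|=1$. In that case (T2) says that $u$ and $t$ are not both of modulus $1$, which is the assumption needed for (4). By (b), the term is then a $\mathbb Z$-linear combination of values $F_U(1)$, where $U$ is a word over $\mathbb A$ whose last letter has modulus different from $1$. By Lemma 1, these are absolutely convergent MPLs up to sign.

Identity (7) also holds for $W_n=\varnothing$, provided that $u\ne0$ and, if $n=2$, that $(|u_1|,|t|)\ne(1,1)$. Its left side is then $Z(W_1,\dots,W_{n-1}\mid L)$. Evaluating both sides gives the family of relations in [KMS, §6.1].

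**Remark.** Definition 5.1 of [KMS] imposes (T1) only for nonzero letters $u_i$. This omits the case in which all the chosen $u_i$ vanish, which the algorithm also needs. For example, $W_1=W_2=(1,0)$ and $L=(1,-\frac12)$ satisfy that definition, but the first step would introduce the variable $-2\notin\mathbb D$. Theorem 3 covers such data too.

### 4.2. Proof of Theorem 3

For a path $\gamma$ and a word $U=u_1\cdots u_j$, let $\int_\gamma U$ be the iterated integral of the forms $d\xi/(u_i-\xi)$, with the first form innermost. We use the standard rules [C]

$$
\int_{\gamma\delta}U=\sum_{U=U_1U_2}\int_\gamma U_1\int_\delta U_2,\qquad
\int_{\gamma^{-1}}U=(-1)^{|U|}\int_\gamma\widetilde U,\qquad
\int_\gamma U\int_\gamma V=\int_\gamma\operatorname{sh}(U,V).
$$

Here $\gamma\delta$ is $\gamma$ followed by $\delta$, $\widetilde U$ is the reverse of $U$, and $\operatorname{sh}(U,V)$ is the sum of all shuffles of $U$ and $V$.

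Lemma 2 gives explicit integers $c_U$, indexed by finitely many words of length $k-1$, such that

$$
\Phi:=(F_{W_1}*\dots*F_{W_n})^L=\sum_Uc_UF_U.
$$

By Lemma 1, $\Phi$ is holomorphic in the open unit disc and tends to $Z=Z(W_1,\dots,W_n\mid L)$ as $x\uparrow1$.

Let $S$ consist of $0$, $1$ and all letters of these words. Choose a polygonal path from $0$ to $1$ with vertices in $\mathbb Q(\sqrt{-1})$ and last edge $[\rho,1]$, where $0<\rho<1$. Apart from its endpoints, it should lie in the open disc and avoid $S$.

Define the *anchor* of an edge to be its initial point, except that the last edge has anchor $1$. Take the first and last edges short, and subdivide the rest finely. Then each edge is shorter than the distance from its anchor to every other point of $S$.

By analytic continuation, $\Phi(x)=\sum c_U\int_0^xU$ along this path. For $\rho<x<1$, split each integral over the edges. Put $\lambda(x)=\int_\rho^xd\xi/(1-\xi)$, and let $1^r$ denote the word of $r$ ones. Then $\int_\rho^x1^r=\lambda(x)^r/r!$, and for $a\ne1$,

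$$
\int_\rho^xVa1^r=\sum_{j=0}^r(-1)^j\frac{\lambda(x)^{r-j}}{(r-j)!}\int_\rho^x\operatorname{sh}(V,1^j)\,a.
$$

Indeed, if $\xi$ is the variable attached to $a$, the last $r$ integrations give $(\lambda(x)-\lambda(\xi))^r/r!$. Expand this and use the shuffle rule.

Since $a\ne1$, each integral on the right converges as $x\uparrow1$, with error $O((1-x)\lambda(x)^k)$. Hence $\Phi(x)=Q(\lambda(x))+o(1)$ for a polynomial $Q$. As $\Phi(x)\to Z$ and $\lambda(x)\to\infty$, the polynomial is constant. So $Z=Q(0)$, which is an explicit $\mathbb Z$-linear combination of products of convergent integrals over the edges, of total length $k-1$.

Reverse the last edge, and map each edge affinely onto $[0,1]$ with its anchor going to $0$. Each factor becomes $\pm F_V(1)$, where $V$ does not begin with $0$ and all its nonzero letters have modulus greater than $1$. These letters lie in the stated field. Shuffles preserve these properties, so the shuffle rule turns each product into a sum of absolutely convergent MPLs, up to sign. ∎

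## 5. Ohno's relation

Let $K=(\mathbf z,\mathbf k)$ be a nonempty pair with word $W=u_1\cdots u_\ell$. The *dual condition* of [KMS] says that

$$
u_j\in\mathbb A\ \text{ and }\ 1-u_j\in\mathbb A\quad\text{for all }j,\qquad |1-u_1|\ne1,\qquad |u_\ell|\ne1.
$$

The dual pair $K^\dagger$ has the word $(1-u_\ell,\dots,1-u_1)$. Both pairs have the same number $d$ of variables different from $1$.

For $\mathbf b\in\mathbb Z_{\ge0}^d$, form $K^\dagger_{\mathbf b}$ as follows. If $(z,l)$ is the $i$th entry of $K^\dagger$ with $z\ne1$, insert $b_i$ copies of $(z,1)$ just before it. Write $|\mathbf b|=\sum b_i$, and put

$$
O_h(K)=\sum_{\mathbf e\ge0,\ |\mathbf e|=h}\operatorname{Li}_{\mathbf k+\mathbf e}(\mathbf z).
$$

**Theorem 4** ([KMS, §6.2]). *Under the dual condition, for every $h\ge0$,*

$$
O_h(K)=(-1)^d\sum_{|\mathbf b|\le h}O_{h-|\mathbf b|}(K^\dagger_{\mathbf b}).
$$

*Proof.* Fix $0\le y<\frac13$. In the definition of $*$, replace $m!$ by $\prod_{j=1}^m(j-y)$. On series vanishing at $0$, define

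$$
\partial x^m=(m-y)x^{m-1},\qquad D_{u,c}=u\partial-x\frac d{dx}+c.
$$

For such series, $\partial(F*G)=(\partial F)*G=F*(\partial G)$, and $x\,d/dx$ is still a derivation. Therefore

$$
(D_{u,c}F)*G+F*(D_{1-u,\,y-c}G)=D_{1,y}(F*G).
$$

With $p_N=(F*G)[N]$, the $N$th coefficient on the right is $(N+1-y)p_{N+1}-(N-y)p_N$. Telescoping as in §2.3 gives

$$
\bigl((D_{u,c}F)*G\bigr)(1)=-\bigl(F*(D_{1-u,\,y-c}G)\bigr)(1), \tag{8}
$$

provided that these two series and $(F*G)(1)$ converge absolutely.

Let $I_{u,c}$ be the inverse of $D_{u,c}$. Then $I_{0,0}=I_0$, and for $u\ne0$ and $m\ge1$,

$$
(I_{u,c}f)[m]=\frac1{m-y}\sum_{j<m}u^{j-m}f[j]\prod_{j<i<m}\frac{i-c}{i-y}. \tag{9}
$$

Put $c_j=y$ if $u_j\ne0$, and $c_j=0$ otherwise. Set $A_j=I_{u_j,c_j}$ and $B_j=I_{1-u_j,\,y-c_j}$. For $j=1,\dots,\ell$, apply (8) with $(u,c)=(u_j,c_j)$, $F=A_j\cdots A_1\mathbf 1$ and $G=B_j\cdots B_\ell\mathbf 1$, where $\mathbf 1$ is the constant series. This gives

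$$
(A_\ell\cdots A_1\mathbf 1)(1)=(-1)^\ell(B_1\cdots B_\ell\mathbf 1)(1). \tag{10}
$$

We check the convergence needed here. For $c\in\{0,y\}$, the product in (9) is $O((m/(j+1))^y)$. Since $y<\frac13$, all our operators preserve the coefficient bound $O(m^{-2/3})$. An operator whose letter has modulus different from $1$ improves it to $O(m^{-5/3})$, so both sides of (10) converge absolutely. The new connector $\prod_{j=1}^b\frac{j-y}{a+j-y}$ is at most the old one, so the intermediate series converge as in Lemma 1.

It remains to expand (10) in $y$. The operator $I_{u,y}$ is given by (1) with $1/m$ replaced by $1/(m-y)=\sum_{e\ge0}y^e/m^{e+1}$. Hence the left side of (10) is

$$
(-1)^{\#\{j:u_j=0\}}\sum_{h\ge0}O_h(K)y^h.
$$

On the right, $B_j=I_{1,y}$ if $u_j=0$, and $B_j=I_0$ if $u_j=1$. For the other $d$ letters, the relation $D_{v,0}=D_{v,y}-y$ gives

$$
B_j=I_{1-u_j,\,0}=\sum_{b\ge0}y^b\,(I_{1-u_j,\,y})^{b+1}.
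$$

So the right side of (10) is

$$
(-1)^{\ell+\#\{j:u_j=1\}}\sum_{\mathbf b}\sum_{h\ge0}O_h(K^\dagger_{\mathbf b})\,y^{h+|\mathbf b|}.
$$

Both expansions converge absolutely, because the bounds above also hold when each $I_{u,c}$ is replaced by $I_{|u|,c}$. Finally, $\ell=\#\{j:u_j=0\}+\#\{j:u_j=1\}+d$. Comparing coefficients of $y^h$ proves the theorem. ∎

The case $h=0$ is the duality relation for MPLs of [BBBL]. The case $d=0$ is Ohno's original relation [O].

## References

- **[BBBL]** J. M. Borwein, D. M. Bradley, D. J. Broadhurst and P. Lisoněk, *Special values of multiple polylogarithms*, Trans. Amer. Math. Soc. 353 (2001), 907–941.
- **[C]** K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.
- **[HS]** M. Hirose and N. Sato, *Iterated beta integrals*, arXiv:2603.25717.
- **[KMS]** H. Kawamura, T. Maesaka and S. Seki, *Multivariable connected sums and multiple polylogarithms*, Res. Math. Sci. 9 (2022); arXiv:2103.05492. Numbering follows the arXiv version.
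- **[O]** Y. Ohno, *A generalization of the duality and sum formulas on the multiple zeta values*, J. Number Theory 74 (1999), 39–43.
- **[P]** E. Panzer, *Feynman integrals and hyperlogarithms*, arXiv:1506.07243.
- **[Sa]** D. Sauzin, *Mould expansions for the saddle-node and resurgence monomials*, arXiv:0712.2337.
- **[Se]** S. Seki, *A proof of Hirose's duality conjecture*, arXiv:2609.40213.
- **[SY]** S. Seki and S. Yamamoto, *A new proof of the duality of multiple zeta values and its generalizations*, Int. J. Number Theory 15 (2019), 1261–1265.
- **[W]** N. M. Wigley, *The Duhamel product of analytic functions*, Duke Math. J. 41 (1974), 211–217.
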